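\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}

\begin{document}

\title[Lipschitz rigidity via the Brouwer degree]
{Lipschitz rigidity of complex algebraic sets via the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz regularity at infinity, Brouwer degree, circle actions}
\subjclass[2020]{14B05; 32S50; 55M25}

\begin{abstract}
We give a short proof of the theorem of Fernandes and Sampaio that a complex algebraic set without isolated points which is Lipschitz regular at infinity is an affine linear subspace. The proof computes one Brouwer degree in two ways. It needs neither Prill's theorem, nor the inner distance, nor semialgebraic geometry. We also give a direct proof of their companion result on Lipschitz normally embedded analytic sets.
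\end{abstract}

\maketitle

\section{Introduction}

A germ of a complex analytic set is smooth as soon as it is bi-Lipschitz homeomorphic to the germ of a Euclidean space (see \cite{BFLS} and \cite{S16}). Fernandes and Sampaio \cite{FS} found the global counterpart of this fact: a complex algebraic set which, away from compact sets, is bi-Lipschitz homeomorphic to a Euclidean space is an affine linear subspace. Sampaio \cite{S23} later showed that an entire analytic set with this property is algebraic. Further results in this direction can be found in \cite{DR}, \cite{FS23} and \cite{S24}.

The proof in \cite{FS} has three stages, and so does the shortest proof known to us, that of \cite[Theorem 4.1]{S23}. First, by rescaling, the tangent cone at infinity is homeomorphic to a Euclidean space. Second, by a theorem of Prill \cite{Prill}, this cone is linear. Third, an estimate of the inner distance between sheets, in a direction not tangent to the ramification locus, shows that the projection of the set onto the cone has one sheet.

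The purpose of this note is to replace the second and third stages, including the proof of Prill's theorem, by one computation. Let $h$ be the bi-Lipschitz parametrization of the set and let $\pi$ be a generic linear projection onto $\C^d$. Counting preimages, the Brouwer degree of $\pi\circ h$ is the number of sheets of $\pi$, up to sign. On the other hand, the sphere $\Sph^{2d-1}$ can be mapped into the punctured tangent cone compatibly with multiplication by $e^{i\theta}$. Such a mapping is a right inverse of $\pi$ up to homotopy, so the same degree divides $1$. The two ingredients, equivariant mappings and the tangent cone at infinity, are treated in Sections \ref{equivariant} and \ref{cones}, and the computation is in Section \ref{main}. Only textbook results are quoted.

Several of the ideas are borrowed. The rescaling comes from \cite{S16} and \cite{FS}, and the final appeal to Liouville's theorem comes from \cite{S23}. Lemma \ref{circle} is the classical argument for universal bundles \cite[\S19]{Steenrod}. That the connectivity of a punctured complex cone forces degree one is Prill's discovery. The circle action is also used in Sampaio's homological version of Prill's theorem \cite{S26}, through the Gysin sequence. Our contribution is to apply the equivariant mapping to the degree of $\pi\circ h$. This counts the sheets of the set itself, so we never have to show that the cone is linear, or to go back from the cone to the set.

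The paper \cite{FS} also proves that an analytic set which is Lipschitz normally embedded at infinity, and has a linear tangent cone at infinity of the same dimension, is affine. Our proof does not use this result. In order to cover it as well, we give a shortened form of its proof in Section \ref{inner}.

\section{Preliminaries}\label{preliminaries}

Distances are Euclidean unless stated otherwise. A bijection $h$ between subsets of Euclidean spaces is {\bf bi-Lipschitz} if, for some $\lambda\geq 1$ and all $u,u'$ in its domain,
$$\lambda^{-1}\|u-u'\|\leq\|h(u)-h(u')\|\leq\lambda\|u-u'\|.$$

\begin{definition}[See \cite{FS}]\label{regular}
We call $X\subset\C^n$ {\bf Lipschitz regular at infinity} when there is a bi-Lipschitz bijection $h\colon\R^k\setminus K'\to X\setminus K$ for some $k$ and some compact sets $K'\subset\R^k$ and $K\subset\C^n$.
\end{definition}

Applying McShane's extension theorem \cite{McShane} to each real coordinate, we always regard $h$ as the restriction of a Lipschitz mapping $h\colon\R^k\to\C^n$. Nothing else is required of $h$ on $K'$.

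\begin{example}
The real algebraic curve $\{(1+x^2)y=1\}\subset\R^2$ is the graph of a Lipschitz function. So it is Lipschitz regular at infinity without being a line.
\end{example}

The theorem to be proved says that there is no such example over $\C$.

\begin{theorem}[Theorem 2.6 in \cite{FS}]\label{main theorem}
Every nonempty complex algebraic set $X\subset\C^n$ without isolated points which is Lipschitz regular at infinity is an affine linear subspace.
\end{theorem}

\begin{remark}
The absence of isolated points is tacit in \cite{FS}. It is needed, since adding a point to $X$ does not affect Definition \ref{regular}. It costs no generality, since an algebraic set has finitely many isolated points and removing them leaves an algebraic set. If they are allowed, the conclusion holds up to a finite set.
\end{remark}

We use the following standard properties of the Brouwer degree (see \cite[IV.5 and VIII.4]{Dold}). Let $\Sph^{2d-1}$ be the unit sphere of $\C^d$, $d\geq1$. A continuous mapping from $\Sph^{2d-1}$ or $\C^d\setminus\{0\}$ to $\C^d\setminus\{0\}$ has an integer degree, which is homotopy invariant and multiplicative under composition. The degree of a proper continuous mapping $f\colon\C^d\to\C^d$ is the degree of $u\mapsto f(tu)$ on $\Sph^{2d-1}$ for any large $t$. It is also the sum of the local degrees of $f$ at the points of any finite fibre. The local degree of a local homeomorphism is $\pm1$ and is locally constant.

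\section{Equivariant mappings}\label{equivariant}

The circle $\Sph^1\subset\C$ acts on each $\C^n$ by scalar multiplication. A mapping $\sigma$ between invariant sets is {\bf equivariant} if it is continuous and $\sigma(\zeta p)=\zeta\sigma(p)$ for all $p$ and all $\zeta\in\Sph^1$.

\begin{lemma}\label{circle}
Let $Y\subset\C^n$ be an $\Sph^1$-invariant set homeomorphic to $\C^d\setminus\{0\}$, where $d\geq1$. Then there is an equivariant mapping $\Sph^{2d-1}\to Y$, and any two such mappings are homotopic.
\end{lemma}

\begin{proof}
Since $Y$ is homotopy equivalent to $\Sph^{2d-1}$, every continuous mapping from a sphere of dimension at most $2d-2$ to $Y$ extends over the disc. Starting with $\Sph^{-1}=\emptyset$, we pass from $\Sph^{2i-1}$ to $\Sph^{2i+1}$ for $i=0,\dots,d-1$. The set
$$D=\{(w,r)\in\C^i\times[0,+\infty);\ \|w\|^2+r^2=1\}\subset\Sph^{2i+1}$$
is a closed $2i$-disc with boundary $\Sph^{2i-1}$. The multiplication $\Sph^1\times D\to\Sph^{2i+1}$ is onto, hence a quotient mapping by compactness, and it is one-to-one over the complement of $\Sph^{2i-1}$. So a continuous mapping $\sigma\colon D\to Y$ which is equivariant on $\partial D$ extends equivariantly to $\Sph^{2i+1}$, by $\sigma(\zeta p)=\zeta\sigma(p)$. The same holds for homotopies.

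Now, an equivariant mapping $\Sph^{2i-1}\to Y$ extends over $D$, hence equivariantly over $\Sph^{2i+1}$. This gives existence. Two equivariant mappings $\Sph^{2i+1}\to Y$, together with an equivariant homotopy between their restrictions to $\Sph^{2i-1}$, define a mapping on the $2i$-sphere $\partial(D\times[0,1])$. It extends over $D\times[0,1]$, hence to an equivariant homotopy between the two mappings. This gives uniqueness.
\end{proof}

\section{Tangent cone at infinity}\label{cones}

\begin{definition}
The {\bf tangent cone at infinity} of an unbounded set $X\subset\C^n$ is the set $C_\infty(X)$ of all limits of sequences $z_j/t_j$ with $z_j\in X$ and $t_j\to+\infty$.
\end{definition}

The two results of this section are known (see \cite{LP} and \cite{S23} for the first, and \cite{S16} and \cite{FS} for the second). We include short proofs.

\begin{lemma}\label{cone}
Let $X\subset\C^n$ be algebraic of pure dimension $d\geq1$. Then $C_\infty(X)$ is an $\Sph^1$-invariant algebraic set of dimension $d$, and ${\rm dist}(v,\frac1tX)\to0$ as $t\to+\infty$ for each $v\in C_\infty(X)$.
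\end{lemma}

\begin{proof}
Let $\widetilde X\subset\C\times\C^n$ be the closure of $W=\{(s,sz);\ s\in\C\setminus\{0\},\ z\in X\}$. This is the cone over the projective closure of $X$, an algebraic set of pure dimension $d+1$. Write $\widetilde X=W\cup(\{0\}\times V)$. The coordinate $s$ is not constant on any nonempty open subset of $W$, hence of $\widetilde X$. So $V$ is an $\Sph^1$-invariant algebraic set of dimension $d$, and clearly $C_\infty(X)\subset V$.

A holomorphic function on an analytic set which is nowhere locally constant is an open mapping \cite[Chapter 5, \S5]{GR}. Thus, for $v\in V$, the function $s$ takes the value $1/t$, for all large $t$, on any given neighborhood of $(0,v)$ in $\widetilde X$. This says that ${\rm dist}(v,\frac1tX)\to0$. In particular, $V=C_\infty(X)$.
\end{proof}

\begin{proposition}\label{limit}
Let $X$ be as in Lemma \ref{cone} and let $h$ be as in Definition \ref{regular}. For some sequence $t_j\to+\infty$, the mappings $h_j(u)=h(t_ju)/t_j$ converge uniformly on compact sets to a homeomorphism $g\colon\R^k\to C_\infty(X)$ with $g(0)=0$.
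\end{proposition}

\begin{proof}
The mappings $u\mapsto h(tu)/t$ have a common Lipschitz constant, and $h(0)/t\to0$. So the Arzel\`a--Ascoli theorem gives a Lipschitz limit $g$ with $g(0)=0$. If $u,u'\neq0$, then $t_ju,t_ju'\notin K'$ for large $j$, whence $g(u)\in C_\infty(X)$ and $\|g(u)-g(u')\|\geq\lambda^{-1}\|u-u'\|$. By continuity the inequality holds for all $u,u'$, so $g$ is a homeomorphism onto its image.

Let $v\in C_\infty(X)\setminus\{0\}$. By Lemma \ref{cone}, there are $z_j\in X$ with $z_j/t_j\to v$. For large $j$ we have $z_j\notin K$, so $z_j=h(t_ju_j)$ with $t_ju_j\notin K'$. The sequence $u_j$ is bounded, because $h^{-1}$ is Lipschitz on $X\setminus K$. Any of its limit points $u$ satisfies $g(u)=v$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{main}

We first recall two facts about linear projections. Write $z=(x,y)\in\C^d\times\C^{n-d}$ and $\pi(x,y)=x$. Let $X\subset\C^n$ be a closed analytic set of pure dimension $d\geq1$.

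\begin{enumerate}
\item[(a)] If $X$ is algebraic, then after a linear change of coordinates there is $C>0$ such that
\begin{equation}\label{growth}
\|y\|\leq C(1+\|x\|)\quad\mbox{for all }(x,y)\in X
\end{equation}
(see \cite[\S\S7.3--7.4]{Chirka}).
\item[(b)] If \eqref{growth} holds, then $\pi|_X$ is proper, hence a ramified cover \cite[\S3.7]{Chirka}. That is, there are an analytic set $\Sigma\subsetneq\C^d$ and an integer $m\geq1$ such that $A=X\cap\pi^{-1}(\Sigma)$ has dimension less than $d$ and $\pi\colon X\setminus A\to\C^d\setminus\Sigma$ is a locally biholomorphic covering with $m$ sheets.
\end{enumerate}

\begin{lemma}\label{one sheet}
If \eqref{growth} holds and $m=1$, then $X$ is an affine linear subspace.
\end{lemma}

\begin{proof}
The dense subset $X\setminus A$ of $X$ is the graph of a holomorphic mapping on $\C^d\setminus\Sigma$. By \eqref{growth} and Riemann's extension theorem, this mapping extends to an entire mapping of at most linear growth. By Liouville's theorem it is affine.
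\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $h$, $K$ and $K'$ be as in Definition \ref{regular}. Each irreducible component of $X$ is unbounded, so it contains smooth points of $X$ outside $K$. By invariance of dimension, $X$ has pure dimension $d\geq1$ and $k=2d$. We identify $\R^k$ with $\C^d$, choose coordinates as in (a), and take $\Sigma$, $A$ and $m$ as in (b). Since $\|h(u)\|\to\infty$ as $\|u\|\to\infty$, inequality \eqref{growth} shows that
$$f=\pi\circ h\colon\C^d\to\C^d$$
is proper. We compute its degree in two ways.

\medskip
\noindent{\it Claim 1.} $\deg f=\pm1$.
\medskip

Take $h_j\to g$ as in Proposition \ref{limit} and let $Y=C_\infty(X)\setminus\{0\}$. This set is $\Sph^1$-invariant, and $g\colon\C^d\setminus\{0\}\to Y$ is a homeomorphism. By \eqref{growth} we have $\|y\|\leq C\|x\|$ on $Y$, so $\pi(Y)\subset\C^d\setminus\{0\}$.

Lemma \ref{circle} gives an equivariant mapping $\sigma\colon\Sph^{2d-1}\to Y$. Then $\pi\circ\sigma$ is equivariant. By the same lemma, applied to $\C^d\setminus\{0\}$, it is homotopic to the inclusion $\Sph^{2d-1}\subset\C^d\setminus\{0\}$. Therefore
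$$1=\deg(\pi\circ\sigma)=\deg(\pi\circ g)\cdot\deg(g^{-1}\circ\sigma),$$
and $\deg(\pi\circ g)=\pm1$. On $\Sph^{2d-1}$, the mappings $u\mapsto f(t_ju)/t_j$ converge uniformly to $\pi\circ g$. For large $j$ they are homotopic to it in $\C^d\setminus\{0\}$, so $\deg f=\pm1$.

\medskip
\noindent{\it Claim 2.} $\deg f=\pm m$.
\medskip

Let $B\supset K'$ be a closed ball and let $\Omega=\C^d\setminus B$. The set $Z=\Omega\cap h^{-1}(A)$ is closed in $\Omega$. It has zero $(2d-1)$-dimensional Hausdorff measure, because $A$ does and $h^{-1}$ is Lipschitz on $X\setminus K$. Such a set does not disconnect the domain $\Omega$. (From a point of $\Omega\setminus Z$ almost every ray misses $Z$, so inside any ball in $\Omega$ two such points are joined by two segments missing $Z$.) On the connected set $\Omega\setminus Z$ the mapping $f$ is a local homeomorphism, so its local degree there is a constant $\epsilon=\pm1$.

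Choose $x\in\C^d\setminus\Sigma$ outside the compact set $\pi(K)\cup f(B)$. Then $h$ maps $f^{-1}(x)$ bijectively onto $X\cap\pi^{-1}(x)$. So $f^{-1}(x)$ consists of $m$ points, all in $\Omega\setminus Z$, and $\deg f=\epsilon m$.

\medskip
The two claims give $m=1$, and Lemma \ref{one sheet} finishes the proof.
\end{proof}

\section{Inner distance}\label{inner}

We now turn to the companion result of \cite{FS}. For $p,q\in X$, the \emph{inner distance} $d_X(p,q)\in[0,+\infty]$ is the greatest lower bound for the lengths of paths in $X$ from $p$ to $q$.

\begin{definition}[See \cite{BM} and \cite{FS}]
We call $X\subset\C^n$ {\bf Lipschitz normally embedded at infinity} when there are a compact set $K$ and $\lambda>0$ with $d_X(p,q)\leq\lambda\|p-q\|$ for all $p,q\in X\setminus K$.
\end{definition}

\begin{theorem}[Theorem 5.5 and Corollary 5.7 in \cite{FS}]\label{LNE}
Let $X\subset\C^n$ be a closed analytic set of pure dimension $d\geq1$ which is Lipschitz normally embedded at infinity. If $C_\infty(X)$ is a complex linear subspace of dimension $d$, then $X$ is an affine linear subspace.
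\end{theorem}

For algebraic $X$, the condition on the dimension of the cone is automatic, by Lemma \ref{cone}. In \cite{FS}, tangent cones at infinity are defined through Hausdorff limits of the sets $\frac1tX\cap\Sph^{2n-1}$. When such a cone is unique it equals $C_\infty(X)$, since every sequence of nonempty compact subsets of the sphere has a convergent subsequence. So both statements of \cite{FS} are covered.

The idea of the proof, that a short path cannot change sheets, is from \cite{FS}. Working with one discriminant, as is done for cones in \cite{FS26}, avoids the algebraicity of $X$ and the tangent cone of the ramification locus.

\begin{proof}
Choose unitary coordinates with $C_\infty(X)=\{y=0\}$. All limit points of $z/\|z\|$, as $z\to\infty$ in $X$, lie in this subspace. So $\|y\|=o(\|x\|)$ as $z\to\infty$ in $X$, and \eqref{growth} holds. Take $\Sigma$ and $m$ as in (b). By Lemma \ref{one sheet}, it is enough to rule out $m\geq2$.

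For $x\notin\Sigma$, let $(x,y_1(x)),\dots,(x,y_m(x))$ be the points of $X$ over $x$. Choose a linear form $\ell$ on $\C^{n-d}$ which separates the $y_i(x)$ for one such $x$, and put
$$P(x,w)=\prod_{i=1}^m\big(w-\ell(y_i(x))\big).$$
By \eqref{growth} and the theorems of Riemann and Liouville, $P$ is a polynomial. By density, $P(x,\ell(y))=0$ on $X$. The discriminant $\Delta(x)$ of $P$ with respect to $w$ is a nonzero polynomial. As $t\to+\infty$, the functions $t^{-\deg\Delta}\Delta(tx)$ converge uniformly on compact sets to the leading form of $\Delta$. Choose a closed ball $\overline{B}(v,2\varepsilon)\subset\C^d\setminus\{0\}$ on which this form has no zero. For large $t$, the polynomial $\Delta$ has no zero on the ball $B_t=B(tv,2\varepsilon t)$. Hence the roots of $P$ over $B_t$ are $m$ continuous functions whose values are everywhere distinct.

Take $x\in B(tv,\varepsilon t)\setminus\Sigma$ and two different points $p,q\in X$ over $x$. Then $\|p-q\|=o(t)$, so for large $t$ they are joined by a path in $X$ of length less than $\varepsilon t$. This path stays over $B_t$, and by continuity $\ell(y)$ agrees with one and the same root all along it. Thus $\ell(y)$ has the same value at $p$ and at $q$, which contradicts $\Delta(x)\neq0$.
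\end{proof}

\end{document}
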